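\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\newcommand{\rd}{{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\Id}{{\rm I}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Energy quantization and mean value inequalities\\ by touching with paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one page proof of Wehrheim's mean value inequality for nonnegative
functions $e$ whose Laplacian and normal derivative obey critical nonlinear bounds.
We touch $e^{-1/n}$ from below by paraboloids and observe that the map from contact
points to vertices has Jacobian bounded by a multiple of $e$. This replaces both parts
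of the usual proof, the linear mean value inequality and the Heinz trick. The argument
also applies to Lipschitz metrics, in the interior and at the boundary, and so gives
energy quantization on all Riemannian manifolds with boundary.
\end{abstract}

\section{Energy quantization}
\label{sec eq}

The purpose of this note is to simplify the proof of the estimate behind the energy
quantization principle of Wehrheim \cite{W}. That principle concerns the energy
densities $e\geq 0$ of harmonic maps, pseudoholomorphic curves, Yang-Mills connections,
and solutions of similar boundary value problems. On a Riemannian manifold $D$ of
dimension $n$, it uses only two properties of $e$,
\begin{equation}\label{hyp}
\left\{\begin{array}{rll}
\Delta e &\leq\; A_0 + A_1 e + a\, e^{\frac{n+2}n} &\quad\text{in the interior},\\[1mm]
\pd_\nu e &\leq\; B_0 + B_1 e + b\, e^{\frac{n+1}n} &\quad\text{on the boundary}.
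\end{array}\right.
\end{equation}
Throughout, $\Delta=\rd^*\rd$ is the positive Laplacian, $\nu$ is the outer unit normal,
and $A_0,A_1,a,B_0,B_1,b$ are nonnegative constants. The main theorem of \cite{W} bounds
$e$ at the center of a ball in the Euclidean half space in terms of the integral of $e$,
provided that this integral is small. We prove it as theorem~\ref{thm flat}, and extend
the proof to variable metrics in theorem~\ref{thm metric}.

The following consequence is \cite[Lemma~1.1]{W}, and the deduction is essentially the
one given there. Theorem~\ref{thm metric} removes the assumption of a flat metric near
the boundary, as was anticipated in \cite{W}.

\begin{lem}\label{lem eq}
There is $\hbar=\hbar(n,a,b)>0$ with the following property. Let $D$ be a smooth
Riemannian $n$-manifold, possibly noncompact or with boundary. Let
$e_i\in\cC^2(D,[0,\infty))$ satisfy (\ref{hyp}) with fixed constants, and assume
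$\int_D e_i\leq E<\infty$. Then there are $N\leq E/\hbar$ points $x_1,\ldots,x_N$ and a
subsequence that is locally uniformly bounded away from these points, and such that for
each $j$ and each $\varepsilon>0$
\begin{equation}\label{conc}
\int_{B_\varepsilon(x_j)} e_i \;\geq\; \hbar \qquad\text{for all large } i .
\end{equation}
\end{lem}

\noindent{\bf Proof:}
Put $\hbar=\mu/(1+a^{\frac n2}+b^n)$ with $\mu$ from theorem~\ref{thm metric}.
If the sequence is unbounded on every neighbourhood of a point $x$, pass to a subsequence
with $z_i\to x$ and $e_i(z_i)\to\infty$. Take a half space chart in which the metric at
$x$ is the identity matrix. Given $\varepsilon>0$, fix $r>0$ so small that for large $i$
the coordinate ball $D_r(z_i)$ lies in $B_\varepsilon(x)$ and satisfies (\ref{g close}).
If (\ref{conc}) failed at $x$ for infinitely many $i$, then theorem~\ref{thm metric}
would bound $e_i(z_i)$ uniformly for those $i$. So (\ref{conc}) holds at $x$, and it
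persists under passing to subsequences. Repeat this as long as there is a further point
near which the current subsequence is unbounded. After $N$ steps, integration over
disjoint balls gives $N\hbar\leq E$, so the process stops.
\QED

We now compare our proof of the mean value inequality with earlier work.

The {\bf Heinz trick} underlies the proofs that we know of; see \cite{Sc},
\cite[4.3]{MS}, \cite{W}, and the variants in \cite[App.~B]{HNS}, \cite[App.~A]{Wa}.
These proofs have two parts. First one proves or quotes a mean value inequality for
functions with constant bounds in place of (\ref{hyp}). Then one maximizes a weighted
supremum of $e$ to find a new center near which $e$ is bounded above, and applies the
linear result there. In \cite{W} the linear result at the boundary comes from a
computation of spherical means. Reflection, as in \cite[4.3]{MS}, can shorten this step
for a flat metric, but both parts remain. Our proof has neither. It never bounds $e$
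above on a ball, and it uses no reflection, integration by parts, or iteration.

The {\bf contact method} of Aleksandrov, Bakelman, and Pucci \cite[9.1]{GT} is what we
use instead. The version with paraboloids and their vertices is taken from Cabr\'e
\cite{C1} and Savin \cite{Sa}. A Neumann condition is used to exclude contact at the
boundary in Cabr\'e's proof of the isoperimetric inequality \cite{C2}. The closest
applications are the local maximum principles of Trudinger \cite{T},
\cite[Thm.~9.20]{GT} and, for oblique boundary conditions, Lieberman \cite{L}.
Bowman \cite[Sec.~4]{B} recently obtained a local maximum principle for nonuniformly
elliptic equations by touching subsolutions with barriers that blow up.

The {\bf substitution} $w=e^{-1/n}$ gives the natural length scale of the problem, and
such negative powers are familiar from blowup arguments, e.g.\ \cite{PQS}. Our
contribution, which we have not found in the literature, is to apply the contact method
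to $w$ itself. The critical terms in (\ref{hyp}) then become constants in upper bounds
for $w\tr\nabla^2w-(n+1)|\nabla w|^2$ and for the inward slope of $w$. At a contact point
the gradient is bounded and the Hessian is bounded below. The eigenvalues of the Hessian
are therefore $O(1/w)$, and their product is $O(e)$, which is exactly the integrand that
we want.

\section{Mean value inequalities}
\label{sec mean}

Let $\HH^n=[0,\infty)\times\R^{n-1}$, with first coordinate $x_0$, and let
$D_r(y)=\{x\in\HH^n : |x-y|<r\}$ for $y\in\HH^n$. The boundary condition in (\ref{hyp})
is imposed on $D_r(y)\cap\pd\HH^n$, which may be empty. We begin with the Euclidean
metric, for which $\Delta=-\tr\nabla^2$ and $\pd_\nu=-\pd/\pd x_0$.

\begin{thm}\label{thm flat}
For each $n\geq1$ there are constants $C\geq 1$ and $\mu>0$, depending only on $n$, with
the following property. Let $y\in\HH^n$ and $r>0$. If an integrable function
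$e\in\cC^2(D_r(y),[0,\infty))$ satisfies (\ref{hyp}) and
$$
\bigl(a^{\frac n2}+b^n\bigr)\int_{D_r(y)}e\;\leq\;\mu ,
$$
then
$$
e(y)\;\leq\; A_0r^2+B_0r+C\bigl(A_1^{\frac n2}+B_1^n+r^{-n}\bigr)\int_{D_r(y)}e .
$$
\end{thm}

\begin{rmk}\rm
This contains \cite[Thm.~2.4]{W}, with $\mu(a,b)=\mu/(1+a^{\frac n2}+b^n)$.
\end{rmk}

The only result that we quote is the change of variables inequality for maps that need
not be injective, see \cite[3.3]{EG}.

\begin{prp}\label{prp area}
If $U\subset\R^n$ is open, $\Phi\in\cC^1(U,\R^n)$, and $K\subset U$ is measurable, then
${\rm Vol}\,\Phi(K)\leq\int_K|\det\rd\Phi|$.
\end{prp}

\noindent{\bf Proof of theorem \ref{thm flat}:}\\
We may assume that $m:=e(y)>A_0r^2+B_0r$. Put
$$
w:=(m/e)^{\frac1n},\qquad
\lambda:=r^{-1}+A_1^{\frac12}+B_1+\bigl(a^{\frac12}+b\bigr)m^{\frac1n},\qquad
\rho:=2^{-n-2}\lambda^{-1}\leq\tfrac r8 .
$$
Then $w:D_r(y)\to(0,\infty]$ is continuous, it is $\cC^2$ where it is finite, and
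$w(y)=1$. The chain rule for $e=mw^{-n}$ gives
$$
\Delta e=-nm\,w^{-n-2}\bigl(w\Delta w+(n+1)|\rd w|^2\bigr),\qquad
\pd_\nu e=-nm\,w^{-n-1}\pd_\nu w .
$$
Insert this into (\ref{hyp}) and use $A_0/m\leq r^{-2}$, $B_0/m\leq r^{-1}$.
Wherever $w<2$ we get, in the interior and on the boundary respectively,
\begin{align}
-w\Delta w-(n+1)|\rd w|^2
&\;\leq\; r^{-2}w^{n+2}+A_1w^2+a\,m^{\frac2n}
\;\leq\; 2^{n+2}\lambda^2\;\leq\;\rho^{-2}, \label{int}\\
-\pd_\nu w
&\;\leq\; r^{-1}w^{n+1}+B_1w+b\,m^{\frac1n}
\;\leq\; 2^{n+1}\lambda\;=\;\tfrac12\rho^{-1}. \label{bdy}
\end{align}

Let $Z$ be the open ball of radius $\frac14\rho$ around $y+(\frac34\rho,0,\ldots,0)$.
Fix $z\in Z$, so that $|z-y|<\rho$ and $z_0>\frac12\rho$. Let $x$ be a minimum point of
$$
F:=w+\rho^{-2}\,|\cdot-z|^2
$$
on the compact set $\overline{D_{3\rho}(y)}\subset D_r(y)$. Since $F(x)\leq F(y)<2$,
\begin{equation}\label{contact}
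w(x)<2\qquad\text{and}\qquad |x-z|<\sqrt2\,\rho .
\end{equation}
In particular $|x-y|<3\rho$, so $x$ is a local minimum of $F$ in $\HH^n$. It does not lie
on $\pd\HH^n$, for then (\ref{bdy}) would give
$\pd_\nu F(x)=\pd_\nu w(x)+2\rho^{-2}z_0>0$, and $F$ would decrease in the inward
direction. Hence $\nabla F(x)=0$ and $\nabla^2F(x)\geq0$. In terms of the $\cC^1$-map
$$
\Phi:={\rm id}+\tfrac12\rho^2\,\nabla w \qquad\text{on}\quad
U:=\{e>0\}\setminus\pd\HH^n
$$
this says that $\Phi(x)=z$ and that the symmetric matrix $\rd\Phi(x)$ is positive
semidefinite. Moreover $|\nabla w(x)|^2=4\rho^{-4}|x-z|^2<8\rho^{-2}$. So (\ref{int}) and
(\ref{contact}) show that at $x$
$$
w\tr\rd\Phi\;=\;nw-\tfrac12\rho^2\,w\Delta w\;\leq\;2n+4(n+1)+\tfrac12\;\leq\;11\,n .
$$
The inequality between the geometric and arithmetic means of the eigenvalues now gives
\begin{equation}\label{jac}
0\;\leq\;\det\rd\Phi\;\leq\;(11/w)^n\;=\;11^n\,e/m .
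\end{equation}

Let $K$ be the relatively closed set of points in $U$ at which (\ref{jac}) holds. We have
shown that $Z\subset\Phi(K)$, so by proposition~\ref{prp area}
$$
{\rm Vol}\,Z\;\leq\;\frac{11^n}m\int_{D_r(y)}e .
$$
Now ${\rm Vol}\,Z$ is a dimensional constant times $\lambda^{-n}$, and $\lambda$ is a sum
of five terms. Thus, with a constant $C_n\geq 1$ that depends only on $n$,
$$
m\;\leq\;C_n\Bigl(r^{-n}+A_1^{\frac n2}+B_1^n+\bigl(a^{\frac n2}+b^n\bigr)m\Bigr)
\int_{D_r(y)}e .
$$
For $\mu=1/(2C_n)$ the last term contributes at most $\frac12m$, and the theorem follows
with $C=2C_n$.
\QED

Next we allow a variable metric $g$. The sets $D_r(y)$ and the symbols $|\cdot|$,
$\nabla$, $\tr$ keep their Euclidean meaning, while $\Delta$, $\nu$, $|\rd w|$, and the
integral of $e$ refer to $g$. For a Lipschitz metric the interior inequality in
(\ref{hyp}) is required almost everywhere.

\begin{thm}\label{thm metric}
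For each $n\geq1$ there is $\delta>0$ such that theorem~\ref{thm flat}, with other
constants $C,\mu$ depending only on $n$, holds for every Lipschitz metric $g$ on $D_r(y)$
with
\begin{equation}\label{g close}
\|g-\Id\|_{L^\infty}\leq\delta,\qquad r\,\|\nabla g\|_{L^\infty}\leq\delta .
\end{equation}
\end{thm}

\noindent{\bf Proof:}
Write $-\Delta=g^{ij}\pd_i\pd_j+\beta\cdot\nabla$, where
$\beta^j=(\det g)^{-\frac12}\pd_i\bigl((\det g)^{\frac12}g^{ij}\bigr)$.
Choose $\delta=\delta(n)$ so small that (\ref{g close}) implies
$$
\tfrac12\Id\leq g^{-1}\leq2\,\Id,\qquad \sqrt{\det g}\geq\tfrac12,\qquad
|\beta|\leq r^{-1},\qquad |\nu+(1,0,\ldots,0)|\leq\tfrac16 .
$$
Define $m,w,\lambda,\rho,Z,F,x,\Phi,U$ as before. The chain rule has the same form for
every metric. Hence (\ref{bdy}) and (\ref{contact}) still hold, and (\ref{int}) and the
bound on $\beta$ hold outside a null set $N\subset U$. Two computations change.

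First, if $x\in\pd\HH^n$, then $\nu\cdot(x-z)\geq z_0-\frac16|x-z|>\frac14\rho$. So
$$
\pd_\nu F(x)\;=\;\pd_\nu w(x)+2\rho^{-2}\,\nu\cdot(x-z)\;>\;0
$$
by (\ref{bdy}), which is again impossible. As before we conclude that $\Phi(x)=z$,
$\rd\Phi(x)\geq0$, and $|\nabla w(x)|^2<8\rho^{-2}$.

Second, if $x\notin N$, then at $x$ we have $\rho^2|\beta\cdot\nabla w|\leq\sqrt8\,\rho/r<\frac12$
and therefore
$$
\tr\rd\Phi\;\leq\;2\tr(g^{-1}\rd\Phi)\;=\;2\tr g^{-1}+\rho^2g^{ij}\pd_i\pd_jw
\;\leq\;4n-\rho^2\Delta w+\tfrac12 .
$$
Multiply by $w<2$ and use (\ref{int}) with $|\rd w|^2\leq2|\nabla w|^2<16\rho^{-2}$ to get
$$
w\tr\rd\Phi\;\leq\;8n+16(n+1)+2\;\leq\;42\,n .
$$
So (\ref{jac}) holds at $x$ with $42$ in place of $11$. For the corresponding set $K$ we
have $Z\subset\Phi(K\cup N)$. Since $N$ is null and $\sqrt{\det g}\geq\frac12$,
proposition~\ref{prp area} gives ${\rm Vol}\,Z\leq2\cdot42^n\,m^{-1}\int_{D_r(y)}e$.
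The proof ends as before.
\QED

\begin{rmk}\rm
Theorem~\ref{thm metric} also contains the interior inequality \cite[Thm.~2.1]{W}. There
$g$ is a metric on $\R^n$ with $\|g-\Id\|_{W^{1,\infty}}\leq\delta$, and $e$ is defined on
a geodesic ball $B_r(0)$ of radius $r\leq1$. This ball contains the Euclidean ball of
radius $\frac r2$, on which (\ref{g close}) holds. Translate the latter into the interior
of $\HH^n$ and take $B_0=B_1=b=0$. Then $\int_{B_r(0)}e\leq\mu a^{-\frac n2}$ implies
$e(0)\leq A_0r^2+2^nC\bigl(A_1^{\frac n2}+r^{-n}\bigr)\int_{B_r(0)}e$.
\end{rmk}

\end{document}
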